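\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\Sch}{\mathcal{S}(\RR)}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}

\title[A short proof of a multiplier theorem]{A short proof of the
Amenta--Lorist--Veraar multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the operator-valued Coifman--Rubio de
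Francia--Semmes theorem of Amenta, Lorist, and Veraar for Banach function
spaces with UMD concavifications. It uses neither Rubio de Francia's
inequality for arbitrary intervals nor extrapolation. Its starting point is
that the commutator of a Fourier projection with multiplication by the
variable has rank two. The proof also shows that the
$\ell^2(\ell^{q'})$-boundedness hypothesis can be weakened to
$\ell^2$-boundedness.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_I$ be the Fourier multiplier whose symbol is the indicator of an
interval $I$. Rubio de Francia \cite{RdF85} showed that
\begin{equation}\label{eq:RdF}
  \Bigl\|\Bigl(\sum_{I\in\mc{I}}|S_If|^2\Bigr)^{1/2}\Bigr\|_{L^p(\RR)}
  \lesssim_p \|f\|_{L^p(\RR)},\qquad 2\le p<\infty,
\end{equation}
whenever the intervals in $\mc{I}$ are disjoint. Coifman, Rubio de Francia,
and Semmes \cite{CRS} deduced that bounded variation may be replaced by
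bounded $s$-variation in the Marcinkiewicz multiplier theorem, provided that
$\frac1s>|\frac1p-\frac12|$. Hyt\"onen and Potapov \cite{HP} treated
operator-valued symbols on Banach spaces satisfying an analogue of
\eqref{eq:RdF}. Amenta, Lorist, and Veraar \cite{ALV} then proved a weighted
theorem for Banach function spaces, in which the admissible values of $s$ are
determined by the $\UMD$ property of a concavification $X^q$.

We prove their theorem in the following form. The definitions are recalled in
Sections \ref{sec:prel} and \ref{sec:Vs}.

\begin{thm}\label{thm:intro}
Suppose that $1<q\le2$, $q<p<\infty$, and $1\le s\le q$, and that $X$ and $Y$
are Banach function spaces with $X^q,Y\in\UMD$. If
$\mc{T}\subset\mc{L}(X,Y)$ is absolutely convex and $\ell^2$-bounded, then
\[
  \|T_m\|_{\mc{L}(L^p(w;X),L^p(w;Y))}
  \le \phi_{X,Y,p,q}([w]_{A_{p/q}})\,[\mc{T}]_{\ell^2}\,
  \|m\|_{V^s(\Delta;\mc{T})}
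\]
for every $w\in A_{p/q}$ and $m\in V^s(\Delta;\mc{T})$.
\end{thm}

This contains \cite[Theorem 1.1]{ALV}, where $s<q$ and $\mc{T}$ is required
to satisfy the stronger condition of $\ell^2(\ell^{q'})$-boundedness. It is
the first part of Theorem \ref{thm:main} below, which covers both parts of
the full statement \cite[Theorem 5.8]{ALV}.

The proof in \cite{ALV} depends on a weighted $X(\ell^2(\ell^{q'}))$-valued
variant of \eqref{eq:RdF} from \cite{ALV1}. That estimate comes from weighted
scalar variants of \eqref{eq:RdF} (see \cite{Krol,RdF85}) by way of a
vector-valued extrapolation theorem. The weighted form of \eqref{eq:RdF} can
now also be obtained from the sparse bounds of Garg, Roncal, and Shrivastava
\cite{GRS} or of Di Plinio, Fl\'orez-Amatriain, Parissis, and Roncal
\cite{DFPR}, which are proved through time-frequency models. Recently Deng,
Lorist, and Veraar \cite{DLV} used the variational Carleson theorem to treat
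symbols with $\mc{R}$-bounded range on more general Banach spaces. Their
$L^p$ theorem requires, in general, summability of the variations over the
dyadic intervals, so it does not contain Theorem \ref{thm:intro}.

Our argument needs no Whitney decomposition, smooth cut-offs, wave packets,
or extrapolation. It rests on two observations.

First, for $z\notin\RR$ the operator $(t-z)S_{[a,b]}(t-z)^{-1}$ differs from
$S_{[a,b]}$ by an operator with values in the span of $e^{2\pi iat}$ and
$e^{2\pi ibt}$. Division by $t-z$ localises a function, and two exponentials
can be handled like a constant in a stopping time argument. As a result, any
unweighted scalar $L^q$ bound for the square function in \eqref{eq:RdF}
implies a bound by maximal functions, which passes at once to $L^p(w;X)$.

Second, for a step function with $N$ steps per dyadic interval we can afford
to lose any power of $N$ below $N^{1/s}$. This lets us use ordinary square
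functions on both $X$ and $Y^*$, and the scalar bound we then need follows
from the classical Littlewood--Paley theorem and Plancherel's theorem.

Apart from textbook scalar results, we quote only the two properties of
$\UMD$ function spaces in Theorem \ref{thm:UMD}. These involve no Fourier
projections, and are also used in \cite{ALV,ALV1}.

Several ingredients are borrowed. Working modulo exponentials is the idea
behind the multi-frequency Calder\'on--Zygmund decomposition of Nazarov,
Oberlin, and Thiele \cite{NOT} and Bernicot's sharp function \cite{Ber}.
There the constants grow with the number of frequencies; here each coordinate
carries only two. The stopping time argument is of the kind introduced by
Lerner \cite{Ler} (see also \cite{LLO}), and the passage to function spaces
is in the spirit of Lorist and Nieraeth \cite{LN}. The reduction to step
functions goes back to \cite{CRS}, and we organise it by counting steps, as
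in Lacey's account of the scalar theorem \cite[Section 4]{Lac}.

\subsection*{Overview}
\begin{itemize}
\item Section \ref{sec:prel} states the results that are used without proof.
\item Section \ref{sec:Vs} expands a symbol of bounded $s$-variation into
  step functions.
\item Section \ref{sec:square} contains the square function estimates.
\item Section \ref{sec:mult} combines these to prove the multiplier theorems.
\end{itemize}

\subsection*{Notation}
Scalars are complex, and $\mc{L}(X,Y)$ is the space of bounded linear
operators. We put $e_a(t):=e^{2\pi iat}$, $\wh f(\xi):=\int fe_{-\xi}$,
$T_mf:=(m\wh f\,)^\vee$, and $\Delta:=\{\pm[2^k,2^{k+1}):k\in\ZZ\}$. The
average of $f$ over an interval $Q$ is $\langle f\rangle_Q$. The uncentred
Hardy--Littlewood maximal operator is $M$, and $M_qf:=(M|f|^q)^{1/q}$.
Following \cite{ALV}, each occurrence of $\phi$ stands for some
non-decreasing function on $[1,\infty)$ determined by its subscripts.

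\section{Preliminaries}\label{sec:prel}

\subsection{Muckenhoupt weights}\label{subs:weights}
Given $p\in(1,\infty)$ and a weight $w$ on $\RR$, write $w':=w^{1-p'}$. Then
$w\in A_p$ means that
\[
  [w]_{A_p}:=\sup_Q\,\langle w\rangle_Q\langle w'\rangle_Q^{p-1}<\infty,
\]
where $Q$ ranges over bounded intervals. This quantity is non-increasing in
$p$, and $[w']_{A_{p'}}=[w]_{A_p}^{p'-1}$. We use the openness of the $A_p$
condition \cite[Section 9.2]{Gra}: for $p\in(1,\infty)$ and $K\ge1$ there are
$r_0\in(1,p)$ and $K'\geq 1$, depending only on $p$ and $K$, such that
\begin{equation}\label{eq:open}
  [w]_{A_p}\le K\quad\Longrightarrow\quad
  [w]_{A_{p/r}}\le K'\quad\text{for }1\le r\le r_0.
\end{equation}

\subsection{The UMD property}
Banach function spaces are taken over $\sigma$-finite measure spaces
$(\Omega,\mu)$. The concavification $X^a$ is defined by
$\|x\|_{X^a}:=\||x|^{1/a}\|_X^a$, and $X^a\in\UMD$ means that it is a $\UMD$
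Banach function space, possibly after passing to an equivalent norm. See
\cite{HNVW} for the general theory of $\UMD$ spaces. On $X$-valued functions
$f=f(t,\omega)$, the operators $M$ and $M_q$ act in $t$ for fixed $\omega$.

\begin{thm}\label{thm:UMD}
Let $X$ be a $\UMD$ Banach function space.
\begin{enumerate}[(i)]
\item If $p\in(1,\infty)$ and $w\in A_p$, then
  $\|Mf\|_{L^p(w;X)}\le\phi_{X,p}([w]_{A_p})\|f\|_{L^p(w;X)}$.
\item There is an $\varepsilon>0$ such that $X^a\in\UMD$ whenever
  $0<a<1+\varepsilon$.
\end{enumerate}
\end{thm}

Part (i) is due to Bourgain \cite{Bou} and Rubio de Francia \cite{RdF86}; for
the weighted form see \cite{GMT,HL}. Part (ii) is \cite[Theorem 4]{RdF86}.

A $\UMD$ Banach function space $X$ is reflexive, and $X^*$ is a $\UMD$ Banach
function space over the same measure space. We use the pairings
\[
  (x,x^*):=\int_\Omega x\,\overline{x^*}\dd\mu,\qquad
  \langle F,g\rangle:=\int_\RR(F(t),g(t))\dd t.
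\]
If $w\in A_p$, then $\Sch\otimes X$ is dense in $L^p(w;X)$, and every bounded
continuous $F\colon\RR\to X$ satisfies
\begin{equation}\label{eq:dual}
  \|F\|_{L^p(w;X)}=\sup\bigl\{|\langle F,g\rangle|:
  g\in\Sch\otimes X^*,\ \|g\|_{L^{p'}(w';X^*)}\le1\bigr\}.
\end{equation}
Finiteness of the left side need not be assumed: test against
$C_c^\infty(-L,L)\otimes X^*$ and let $L\to\infty$.

\subsection{\texorpdfstring{$\ell^2$}{l2}-boundedness}
For Banach function spaces $X$ and $Y$, a set $\mc{T}\subset\mc{L}(X,Y)$ is
\emph{$\ell^2$-bounded} if
\[
  \Bigl\|\Bigl(\sum_j|T_jx_j|^2\Bigr)^{1/2}\Bigr\|_Y
  \le C\Bigl\|\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigr\|_X
\]
for all finite sequences $T_j\in\mc{T}$ and $x_j\in X$. The best $C$ is
$[\mc{T}]_{\ell^2}$. The $\ell^2(\ell^u)$-boundedness of \cite{ALV} is the
same condition for doubly indexed sequences, with
$(\sum_j(\sum_k|\cdot|^u)^{2/u})^{1/2}$ on both sides. Letting $k$ take a
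single value gives $[\mc{T}]_{\ell^2}\le[\mc{T}]_{\ell^2(\ell^u)}$ for every
$u$.

\subsection{Classical Littlewood--Paley theory}
For $u\in(1,\infty)$, arbitrary intervals $I_j$, and scalar functions $f_j$
and $f$, we have
\begin{align}
  \Bigl\|\Bigl(\sum_j|S_{I_j}f_j|^2\Bigr)^{1/2}\Bigr\|_{L^u(\RR)}
  &\lesssim_u\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_{L^u(\RR)},
  \label{eq:Riesz}\\
  \Bigl\|\Bigl(\sum_{J\in\Delta}|S_Jf|^2\Bigr)^{1/2}\Bigr\|_{L^u(\RR)}
  &\lesssim_u\|f\|_{L^u(\RR)}.\label{eq:LP}
\end{align}
These are the $\ell^2$-valued M.~Riesz theorem and the dyadic
Littlewood--Paley inequality \cite[Chapter IV, \S\S4--5]{Ste}.

\section{The function space
\texorpdfstring{$V^s(\Delta;\mc{T})$}{Vs}}\label{sec:Vs}

Let $\mc{T}\subset\mc{L}(X,Y)$ be bounded and absolutely convex. Its span
carries the Minkowski norm
$\|T\|_{\mc{T}}:=\inf\{\lambda>0:T\in\lambda\mc{T}\}$, which dominates a
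multiple of the operator norm.

\begin{dfn}
For $s\in[1,\infty)$, $m\colon\RR\to\spn\mc{T}$, and an interval $J$, put
\[
  [m]_{V^s(J)}:=\sup\Bigl(\sum_{i=1}^n
  \|m(\xi_i)-m(\xi_{i-1})\|_{\mc{T}}^s\Bigr)^{1/s},
\]
the supremum being over all finite sequences $\xi_0\le\dots\le\xi_n$ in $J$.
We write $m\in V^s(\Delta;\mc{T})$ if
\[
  \|m\|_{V^s(\Delta;\mc{T})}:=\sup_{J\in\Delta}
  \Bigl(\sup_{\xi\in J}\|m(\xi)\|_{\mc{T}}+[m]_{V^s(J)}\Bigr)<\infty.
\]
\end{dfn}

The next lemma is a form of \cite[Lemme 2]{CRS}; see also
\cite[Section 4]{Lac}. Single points count as intervals.

\begin{lem}\label{lem:steps}
If $\|m\|_{V^s(\Delta;\mc{T})}<1$, then
\[
  m=3\sum_{n=0}^\infty2^{-n/s}\sigma_n
  \qquad\text{uniformly on }\RR\setminus\{0\},
\]
where $\sigma_n$ takes values in $\mc{T}$, and every $J\in\Delta$ has a
partition into at most $2^n$ intervals on which $\sigma_n$ is constant.
\end{lem}

\begin{proof}
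Fix $J\in\Delta$ and define $\nu\colon J\to[0,1)$ by
$\nu(\xi):=[m]_{V^s(J\cap(-\infty,\xi])}^s$. If $\xi<\eta$ lie in $J$, then
appending $\xi$ and $\eta$ to the sequences in the definition of $\nu(\xi)$
shows that
\[
  \|m(\eta)-m(\xi)\|_{\mc{T}}^s\le\nu(\eta)-\nu(\xi).
\]
In particular $\nu$ is non-decreasing, so the non-empty sets among
$\{k\le2^n\nu<k+1\}$, $0\le k<2^n$, partition $J$ into intervals. On each of
them let $m_n$ be the value of $m$ at one of its points, and let $m_{-1}:=0$.
Then $\|m(\xi)-m_n(\xi)\|_{\mc{T}}<2^{-n/s}$ for all $\xi\in J$ and $n\ge-1$.
Hence $\sigma_n:=\frac13 2^{n/s}(m_n-m_{n-1})$ satisfies
$\|\sigma_n(\xi)\|_{\mc{T}}<1$, so it takes values in $\mc{T}$. It is
constant on the intervals of the $n$th partition because the partitions are
nested, and the series telescopes.
\end{proof}

\section{Square function estimates}\label{sec:square}

Throughout this section $\mc{I}$ is a finite collection of bounded intervals.
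We give $\CC^{\mc{I}}$ the Euclidean norm and write
\[
  S_{\mc{I}}f:=(S_If)_{I\in\mc{I}},\qquad
  |S_{\mc{I}}f|:=\Bigl(\sum_{I\in\mc{I}}|S_If|^2\Bigr)^{1/2}.
\]

\subsection{Domination by maximal functions}
Let $\mc{E}$ be the vector space of functions $v\colon\RR\to\CC^{\mc{I}}$
such that, for each $I\in\mc{I}$ with endpoints $a\le b$, the coordinate
$v_I$ is a linear combination of $e_a$ and $e_b$. We need an elementary
inequality of Nikolskii type (compare \cite{BE}).

\begin{lem}\label{lem:exp}
For $v\in\mc{E}$ and every bounded interval $Q$ of positive length,
$\sup_Q|v|\le10\langle|v|\rangle_Q$.
\end{lem}

\begin{proof}
The recurrence
\[
  v_I(t)=\bigl(e_a(-h)+e_b(-h)\bigr)v_I(t+h)-e_{a+b}(-h)\,v_I(t+2h)
\]
holds for all real $t$ and $h$, since $e_a$ and $e_b$ both satisfy it.
Therefore
\[
  |v(t)|\le2|v(t+h)|+|v(t+2h)|.
\]
For $t$ in the left half of $Q$, integration over $0<h<|Q|/4$ gives
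$\frac14|Q|\,|v(t)|\le\frac52\int_Q|v|$. For $t$ in the right half, integrate
over $-|Q|/4<h<0$.
\end{proof}

The following proposition is the main step of the proof.

\begin{prop}\label{prop:dom}
Let $q\in(1,\infty)$, and let $B$ be the norm of
$S_{\mc{I}}\colon L^q(\RR)\to L^q(\RR;\CC^{\mc{I}})$. Then for all
$f\in\Sch$ and $0\le g\in L^1(\RR)$,
\[
  \int_\RR|S_{\mc{I}}f|\,g\lesssim_qB\int_\RR M_qf\,Mg.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: localisation.}
For a bounded interval $Q$ with centre $c$, put $z:=c+i|Q|$ and
\[
  f_Q(y):=\frac{f(y)}{y-z},\qquad F_Q(t):=(t-z)\,S_{\mc{I}}f_Q(t).
\]
If $I$ has endpoints $a\le b$, then $S_I$ is convolution with
$k_I(t)=(e_b(t)-e_a(t))/(2\pi it)$, so
\begin{align*}
  (t-z)S_If_Q(t)-S_If(t)&=\int_\RR k_I(t-y)\,(t-y)\,f_Q(y)\dd y\\
  &=\frac{\wh{f_Q}(b)\,e_b(t)-\wh{f_Q}(a)\,e_a(t)}{2\pi i}.
\end{align*}
That is,
\begin{equation}\label{eq:mod}
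  F_Q-S_{\mc{I}}f\in\mc{E}.
\end{equation}
For $t\in Q$ and $y\in\RR$ we have $|t-z|\le2|Q|$ and $|Q|+|y-t|\le3|y-z|$.
Since $(1+|y|)^{-q}$ is integrable, H\"older's inequality and the definition
of $B$ give
\begin{equation}\label{eq:local}
  \langle|F_Q|\rangle_Q
  \le2B\Bigl(\int_\RR\frac{|Q|^{q-1}}{|y-z|^q}\,|f(y)|^q\dd y\Bigr)^{1/q}
  \lesssim_qB\inf_QM_qf.
\end{equation}

\textbf{Step 2: stopping time.}
Fix $Q_0=[-L,L)$, and let $P$ and $Q$ denote dyadic subintervals of $Q_0$.
For the top interval only, redefine $F_{Q_0}:=S_{\mc{I}}f$. By
\eqref{eq:mod}, $F_Q-F_P\in\mc{E}$ for all $P$ and $Q$.

Put $\rho_Q:=\langle|F_Q|\rangle_Q$. Call the maximal $P\subset Q$ with
$\langle|F_Q|\rangle_P>2\rho_Q$ the \emph{successors} of $Q$, and let $E_Q$
be the part of $Q$ that they do not cover. As in the Calder\'on--Zygmund
decomposition, $|E_Q|\ge\frac12|Q|$, we have $|F_Q|\le2\rho_Q$ on $E_Q$, and
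$\langle|F_Q|\rangle_P\le4\rho_Q$ for each successor $P$. On such a $P$,
Lemma \ref{lem:exp} gives
\[
  |F_Q|\le|F_P|+10\langle|F_Q-F_P|\rangle_P\le|F_P|+10\rho_P+40\rho_Q.
\]
Thus the functions $U_Q:=(|F_Q|+10\rho_Q)\ind_Q$ satisfy
\[
  U_Q\le50\rho_Q\ind_Q+\sum_{P\text{ successor of }Q}U_P.
\]
Let $\mc{Q}$ consist of the successors of $Q_0$, their successors, and so on.
The $n$th generation covers a set of measure at most $2^{-n}|Q_0|$, so
iteration yields
\[
  |S_{\mc{I}}f|\le50\rho_{Q_0}+50\sum_{Q\in\mc{Q}}\rho_Q\ind_Q
  \qquad\text{a.e. on }Q_0.
\]
For $Q\in\mc{Q}$ we have, by \eqref{eq:local},
\[
  \rho_Q\int_Qg\le2|E_Q|\,\rho_Q\inf_QMg\lesssim_qB\int_{E_Q}M_qf\,Mg.
\]
The sets $E_Q$, $Q\in\mc{Q}$, are disjoint, and therefore
\[
  \int_{-L}^L|S_{\mc{I}}f|\,g
  \lesssim_q\rho_{Q_0}\|g\|_{L^1}+B\int_\RR M_qf\,Mg.
\]
Let $L\to\infty$, noting that $\rho_{Q_0}\le(2L)^{-1/q}B\|f\|_{L^q}\to0$.
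\end{proof}

\begin{rmk}
For disjoint intervals and $q=2$, Plancherel's theorem gives $B\le1$. So
Proposition \ref{prop:dom} and the maximal theorem already prove
\eqref{eq:RdF} for $p>2$. In this case the conclusion of the proposition is
known from the sparse bounds in \cite{DFPR,GRS}.
\end{rmk}

\subsection{Estimates in Banach function spaces}
For $N\ge1$, call the finite collection $\mc{I}$ an \emph{$N$-collection} if
its members are disjoint, each lies in some $J\in\Delta$, and no $J\in\Delta$
contains more than $N$ of them.

\begin{prop}\label{prop:square}
Let $q\in(1,2]$, $p\in(q,\infty)$, and $\alpha>\frac1q-\frac12$, and let $X$
be a Banach function space with $X^q\in\UMD$. Then for every $N$-collection
$\mc{I}$, $w\in A_{p/q}$, and $f\in\Sch\otimes X$,
\[
  \bigl\||S_{\mc{I}}f|\bigr\|_{L^p(w;X)}
  \le\phi_{X,p,q,\alpha}([w]_{A_{p/q}})\,N^\alpha\,\|f\|_{L^p(w;X)}.
\]
\end{prop}

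\begin{proof}
We first estimate the scalar norm $B$ in Proposition \ref{prop:dom}. Let
$u\in(1,q)$. Since $S_I=S_IS_J$ for $I\subset J$, \eqref{eq:Riesz} and
\eqref{eq:LP} give
\[
  \bigl\||S_{\mc{I}}h|\bigr\|_{L^u}
  \lesssim_u\Bigl\|\Bigl(N\sum_{J\in\Delta}|S_Jh|^2\Bigr)^{1/2}\Bigr\|_{L^u}
  \lesssim_uN^{1/2}\|h\|_{L^u}.
\]
On $L^2$ the norm of $S_{\mc{I}}$ is at most $1$. By the Riesz--Thorin
theorem, $B\lesssim_uN^{\theta/2}$ with
$\theta=(\frac1q-\frac12)/(\frac1u-\frac12)$. As $u\downarrow1$ we have
$\frac\theta2\to\frac1q-\frac12$, so a suitable choice of $u$ gives
$B\lesssim_{q,\alpha}N^\alpha$.

Now let $g\in\Sch\otimes X^*$. Apply Proposition \ref{prop:dom} to
$f(\cdot,\omega)$ and $|g(\cdot,\omega)|$ and integrate over $\omega$. This
gives
\begin{align*}
  \bigl\langle|S_{\mc{I}}f|,|g|\bigr\rangle
  &\lesssim_{q,\alpha}N^\alpha\langle M_qf,Mg\rangle\\
  &\le N^\alpha\,\bigl\|M|f|^q\bigr\|_{L^{p/q}(w;X^q)}^{1/q}\,
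  \|Mg\|_{L^{p'}(w';X^*)}.
\end{align*}
The space $X=(X^q)^{1/q}$ is $\UMD$ by Theorem \ref{thm:UMD}(ii), hence so is
$X^*$. Moreover $[w']_{A_{p'}}\le[w]_{A_{p/q}}^{p'-1}$. So Theorem
\ref{thm:UMD}(i) applies to both maximal functions, and the right side is at
most
\[
  \phi_{X,p,q}([w]_{A_{p/q}})\,N^\alpha\,
  \|f\|_{L^p(w;X)}\|g\|_{L^{p'}(w';X^*)}.
\]
The claim follows from \eqref{eq:dual}.
\end{proof}

\section{Fourier multipliers}\label{sec:mult}

We apply Proposition \ref{prop:square} once in $X$ and once in $Y^*$, so we
begin with a statement that treats these spaces alike.

\begin{prop}\label{prop:sym}
Let $q,r\in(1,2]$, $p\in(q,r')$, and $s\in[1,\infty)$, with
\begin{equation}\label{eq:s}
  \frac1s>\frac1q+\frac1r-1.
\end{equation}
Let $X$ and $Y$ be $\UMD$ Banach function spaces with $X^q,(Y^*)^r\in\UMD$,
and let $\mc{T}\subset\mc{L}(X,Y)$ be absolutely convex and $\ell^2$-bounded.
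If $[w]_{A_{p/q}}\le K$ and $[w']_{A_{p'/r}}\le K$, then every
$m\in V^s(\Delta;\mc{T})$ satisfies
\[
  \|T_m\|_{\mc{L}(L^p(w;X),L^p(w;Y))}
  \le\phi_{X,Y,p,q,r,s}(K)\,[\mc{T}]_{\ell^2}\,\|m\|_{V^s(\Delta;\mc{T})}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:s} we can fix $\alpha>\frac1q-\frac12$ and
$\beta>\frac1r-\frac12$ with $\alpha+\beta<\frac1s$. Take
$f\in\Sch\otimes X$ and $g\in\Sch\otimes Y^*$ in the unit balls of $L^p(w;X)$
and $L^{p'}(w';Y^*)$. We omit the subscripts of $\phi$.

Suppose first that $\sigma=\sum_{I\in\mc{I}}c_I\ind_I$, where $\mc{I}$ is an
$N$-collection and $c_I\in\mc{T}$. We use in turn Plancherel's theorem (the
scalar one, as $f$ and $g$ are finite sums of tensors), the Cauchy--Schwarz
and H\"older inequalities, $\ell^2$-boundedness, and Proposition
\ref{prop:square}:
\begin{equation}\label{eq:step}
\begin{aligned}
  \Bigl|\int_\RR(\sigma\wh f,\wh g\,)\dd\xi\Bigr|
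  &=\Bigl|\sum_{I\in\mc{I}}\langle c_IS_If,S_Ig\rangle\Bigr|\\
  &\le\Bigl\|\Bigl(\sum_{I\in\mc{I}}|c_IS_If|^2\Bigr)^{1/2}\Bigr\|_{L^p(w;Y)}
    \bigl\||S_{\mc{I}}g|\bigr\|_{L^{p'}(w';Y^*)}\\
  &\le[\mc{T}]_{\ell^2}\bigl\||S_{\mc{I}}f|\bigr\|_{L^p(w;X)}
    \bigl\||S_{\mc{I}}g|\bigr\|_{L^{p'}(w';Y^*)}\\
  &\le\phi(K)\,[\mc{T}]_{\ell^2}\,N^{\alpha+\beta}.
\end{aligned}
\end{equation}

By homogeneity we may assume that $\|m\|_{V^s(\Delta;\mc{T})}<1$, and expand
$m$ by Lemma \ref{lem:steps}. The bound \eqref{eq:step} holds with $N=2^n$
for $\sigma_n\ind_{\{2^{-k}\le|\xi|<2^k\}}$, and hence for $\sigma_n$ by
dominated convergence. The expansion converges uniformly in operator norm, so
$m\wh f\in L^1(\RR;Y)$, the function $T_mf$ is bounded and continuous, and
\[
  |\langle T_mf,g\rangle|
  =\Bigl|\int_\RR(m\wh f,\wh g\,)\dd\xi\Bigr|
  \le3\,\phi(K)\,[\mc{T}]_{\ell^2}\sum_{n=0}^\infty2^{n(\alpha+\beta-1/s)}.
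\]
The series converges. We conclude by \eqref{eq:dual} and the density of
$\Sch\otimes X$.
\end{proof}

The main theorem is the case in which one of the two exponents is close
to $1$.

\begin{thm}\label{thm:main}
Let $q\in(1,2]$ and $s\in[1,q]$. Let $X$ and $Y$ be Banach function spaces,
let $\mc{T}\subset\mc{L}(X,Y)$ be absolutely convex and $\ell^2$-bounded, and
assume one of the following:
\begin{enumerate}[(i)]
\item $X^q,Y\in\UMD$, $p\in(q,\infty)$, and $[w]_{A_{p/q}}\le K$;
\item $X,(Y^*)^q\in\UMD$, $p\in(1,q')$, and $[w']_{A_{p'/q}}\le K$.
\end{enumerate}
Then every $m\in V^s(\Delta;\mc{T})$ satisfies
\[
  \|T_m\|_{\mc{L}(L^p(w;X),L^p(w;Y))}
  \le\phi_{X,Y,p,q}(K)\,[\mc{T}]_{\ell^2}\,\|m\|_{V^s(\Delta;\mc{T})}.
\]
\end{thm}

\begin{proof}
Since $\|m\|_{V^q(\Delta;\mc{T})}\le\|m\|_{V^s(\Delta;\mc{T})}$, we may take
$s=q$. Then \eqref{eq:s} holds for every $r>1$. In both cases $X$ and $Y$ are
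$\UMD$, by Theorem \ref{thm:UMD}(ii) and duality.

In case (i) we have $[w']_{A_{p'}}\le K^{p'-1}$. By \eqref{eq:open} and
Theorem \ref{thm:UMD}(ii), there are $r\in(1,\min\{2,p'\})$ and $K'$,
depending only on $Y$, $p$, and $K$, such that $(Y^*)^r\in\UMD$ and
$[w']_{A_{p'/r}}\le K'$. Apply Proposition \ref{prop:sym}.

In case (ii) we have $[w]_{A_p}\le K^{p-1}$. In the same way we find
$r\in(1,\min\{2,p\})$ and $K'$, depending only on $X$, $p$, and $K$, such
that $X^r\in\UMD$ and $[w]_{A_{p/r}}\le K'$. Apply Proposition \ref{prop:sym}
with $q$ and $r$ interchanged.

In either case the constant obtained depends only on $X$, $Y$, $p$, $q$, and
$K$. The best such constant is non-decreasing in $K$, because the class of
admissible weights grows with $K$.
\end{proof}

The weights in (ii) form the class called $\alpha_{p,q'}$ in \cite{ALV}. As
$[\mc{T}]_{\ell^2}$ is bounded by each of $[\mc{T}]_{\ell^2(\ell^{q'})}$ and
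$[\mc{T}]_{\ell^2(\ell^q)}$, we have recovered both parts of
\cite[Theorem 5.8]{ALV}, including the norm estimates.

Proposition \ref{prop:sym} also reaches exponents $s>2$, without any
interpolation of spaces of symbols.

\begin{example}
Let $p,u\in(1,\infty)$, $X=Y=L^u(\Omega)$, and $w=1$. Any $q,r>1$ with
$q<\min\{p,u,2\}$ and $r<\min\{p',u',2\}$ may be used in Proposition
\ref{prop:sym}. So if $\mc{T}$ is absolutely convex and $\ell^2$-bounded on
$L^u(\Omega)$ and $m\in V^s(\Delta;\mc{T})$, then $T_m$ is bounded on
$L^p(\RR;L^u(\Omega))$ whenever
\[
  \frac1s>\max\Bigl\{\frac1p,\frac1u,\frac12\Bigr\}
  -\min\Bigl\{\frac1p,\frac1u,\frac12\Bigr\}.
\]
This is the range in \cite[Example 5.16]{ALV}, where $\ell^2$-boundedness is
assumed on $L^t(\Omega)$ for all $t\in(1,\infty)$. When $u=2$ and $\Omega$ is
a point, we obtain the theorem of Coifman, Rubio de Francia, and Semmes.
\end{example}

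\end{document}
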